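\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\crs}{cr}

\title{Longest edges and the density of outer $k$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a graph with $n$ vertices in convex position, in which every
edge is crossed at most $k$ times, has at most
$\big((8/3)^{1/4}\sqrt k+6\big)n$ edges. This lowers the leading constant
from $1.4$ to $1.2778\ldots$, while the best known construction gives
$1.1547\ldots$
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following extremal problem, studied by Pach and
T\'oth~\cite{PT}, Aichholzer et al.~\cite{Ai} and Pfister~\cite{Pf}: how
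many chords can be drawn between $n$ points in convex position if no chord
is crossed more than $k$ times? The order of magnitude is $\sqrt k\,n$, but
the leading constant is unknown. We do not determine it. We close about half
of the gap between the known bounds.

Let $G$ be a simple graph on $[n]:=\{1,2,\ldots,n\}$ with $m$ edges. We
write an edge as $(a,b)$ with $a<b$, and call $a$ its \emph{left end}, $b$
its \emph{right end} and $b-a$ its \emph{length}. Two edges $(a,c)$ and
$(b,d)$ \emph{cross} if $a<b<c<d$. When the vertices are placed in order on
a circle, this means that the two chords meet inside the disc. We denote by
$\crs(e)$ the number of edges of $G$ which cross the edge $e$, and by
$\crs(G)$ the number of crossing pairs. We call $G$ \emph{outer $k$-planar}
if $\crs(e)\le k$ for every edge $e$ (see~\cite{Ch}; here the order of the
vertices is part of the data). Let $\gamma$ be the infimum of the constants
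$c$ such that, for all large $k$, every outer $k$-planar graph satisfies
$m\le c\sqrt k\,n$.

Pach and T\'oth~\cite{PT} bounded $m$ for $k\le4$. From these bounds
Aichholzer et al.~\cite{Ai} derived a crossing lemma for points in convex
position, and obtained
\begin{equation}
\gamma\le\sqrt{243/40}=2.464\ldots
\end{equation}
Pfister~\cite{Pf} improved this to
\begin{equation}\label{eq:pfister}
\gamma\le\sqrt2=1.414\ldots
\end{equation}

The value $\sqrt2$ is a barrier for any argument which uses only the total
number of crossings. Indeed, an outer $k$-planar graph has
$2\crs(G)\le km$, so an estimate $\crs(G)\ge(c_1-o(1))\,m^3/n^2$ yields
$\gamma\le1/\sqrt{2c_1}$. But the best constant $c_1$ lies between $0.24$ and
$1/4$ by the recent preprint~\cite{Kp}. The same preprint passes the barrier
by a small amount (see Proposition~7(b) and Section~9 there). To our
knowledge the best bounds so far are
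\begin{equation}\label{eq:known}
1.1547\ldots=\frac2{\sqrt3}\le\gamma\le\frac75 .
\end{equation}
The lower bound comes from a folded power of a path, which we recall in
Section~5.

It is then natural to look for particular edges which are crossed much more
often than the average edge. We will see that four edges at each vertex
suffice to give $\gamma\le(8/3)^{1/4}$. The proof is elementary and uses none
of the results above.

\section{The main results}

Our main result is the following.

\begin{thm}\label{thm:main}
Every outer $k$-planar graph with $n$ vertices and $m$ edges satisfies
\[
m\le\Big(\big(\tfrac83\big)^{1/4}\sqrt k+6\Big)\,n .
\]
In particular, $\gamma\le(8/3)^{1/4}=1.2778\ldots$
\end{thm}

\begin{cor}
Every graph on $[n]$ with $m\ge6n$ edges has an edge $e$ with
$\crs(e)\ge\sqrt{3/8}\,(m/n-6)^2$.
\end{cor}

The constant improves to $\sqrt{3/2}=1.2247\ldots$ when the degrees are
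concentrated. Put $\delta(G)=\frac1n\sum_v|\deg_G(v)-2m/n|$.

\begin{thm}\label{thm:regular}
Every outer $k$-planar graph $G$ with $n$ vertices and $m$ edges satisfies
\[
m\le\Big(\sqrt{\tfrac32k}+\tfrac12\delta(G)+15\Big)\,n .
\]
\end{thm}

Both theorems follow from two inequalities which hold for all graphs on
$[n]$. Their statement requires some definitions.

Fix an integer $L$ with $1\le L<n$, and call an edge \emph{short} if its
length is at most $L$. For $b\in[n]$, let $(b,T(b))$ be the longest edge of
$G$ with left end $b$, and let $(b,S(b))$ be the longest short edge with left
end $b$. If there is no such edge, we put $T(b)=b$ (resp., $S(b)=b$), and we
agree that $\crs(b,b)=0$. Set
\[
X^+=\sum_{b}\crs(b,T(b)),\qquad Y^+=\sum_{b}\crs(b,S(b)).
\]

An edge is \emph{marked} if it is the longest edge, or the longest short
edge, among those with the same left end or among those with the same right
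end. Let $H$ be the graph obtained from $G$ by deleting all the marked edges,
and let $m'$ be its number of edges. Then
\begin{equation}\label{eq:mprime}
m'\ge m-4n .
\end{equation}
We write $l_v$ (resp., $r_v$) for the number of neighbours of $v$ in $H$
which are smaller (resp., larger) than $v$, and we put
\[
x_v=l_v-L,\qquad y_v=r_v-L .
\]
For $1\le b<c\le n$, let
\[
P(b,c)=|\{a<b:(a,c)\in H\}|,\qquad U(b,c)=|\{a>b:(a,c)\in H\}|,
\]
and set
\[
N^+=\sum_{\substack{b<c<T(b)\\ (b,c)\notin H}}P(b,c).
\]
Let $X^-$, $Y^-$ and $N^-$ be the values of $X^+$, $Y^+$ and $N^+$ for the
image of $G$ under the reflection $v\mapsto n+1-v$. Put $X=X^++X^-$,
$Y=Y^++Y^-$ and $N=N^++N^-$.

For a real number $x$, write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. Given real
numbers $q\ge1$, $0\le z\le L$ and $s$, define
\begin{equation}\label{eq:g}
g(z,s)=\min_{z\le j\le L}\Big((q-1)j^2+j\min(-s,2j)\Big),
\end{equation}
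where $j$ ranges over real numbers. For $x,y\ge-L$, define
\[
f(x,y)=g(x_-,x+y)+g(y_-,x+y)-2q\,(x_-^2+y_-^2).
\]

\begin{thm}\label{thm:two}
For any graph $G$ on $[n]$, any integer $1\le L<n$ and any real $q\ge1$, we
have
\begin{align}
2X-2N&\ \ge\ \sum_v(l_v^2+r_v^2)-2m',\label{eq:long}\\
Y+2qN&\ \ge\ 2L(2m'-Ln)-4(L-1)n+\sum_vf(x_v,y_v).\label{eq:short}
\end{align}
\end{thm}

The first inequality is strong when the left and right degrees of the
vertices are very different, and the second when they are close. The quantity
$N$ occurs with opposite signs in the two, so we never have to estimate it.

The paper is organized as follows. Section~3 derives Theorems~\ref{thm:main}
and~\ref{thm:regular} from Theorem~\ref{thm:two}, which is proved in
Section~4. Section~5 describes the construction behind the lower bound, and
Section~6 contains some remarks and problems.

As an illustration, let $G$ consist of all the edges of length at most $L$,
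with $n$ much larger than $L$. Away from the two ends, the marked edges are
those of length $L$, each of them is crossed $L(L-1)$ times, and
$x_v=y_v=-1$. Moreover the pairs away from the ends contribute nothing
to~$N$. So both sides of \eqref{eq:short} are $(2+o(1))L^2n$ as $L\to\infty$.
The two sides of \eqref{eq:long} are $(4+o(1))L^2n$ and $(2+o(1))L^2n$.

\section{The number of edges of outer $k$-planar graphs}

Let $G$ be outer $k$-planar and put $t=m/n-4$. Both theorems are trivial if
$t\le0$, so we assume $t>0$ and take $L=\lceil t\rceil$. Then $1\le L<n$, and
$m'\ge tn$ by \eqref{eq:mprime}. Let $w\ge q\ge1$ and put
\[
F(x,y)=w(x^2+y^2)+f(x,y).
\]
Since $\sum_v(x_v+y_v)=2m'-2Ln$, we have
\[
\sum_v(l_v^2+r_v^2)=2L(2m'-Ln)+\sum_v(x_v^2+y_v^2).
\]
Add $w$ times \eqref{eq:long} to \eqref{eq:short}. As $N\ge0$ and $w\ge q$,
we get
\[
Y+2wX\ge2(1+w)L(2m'-Ln)-2wm'-4(L-1)n+\sum_vF(x_v,y_v).
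\]
The right-hand side is increasing in $m'$ when the last sum is held fixed, so
we may replace $m'$ by $tn$. Furthermore $X\le2kn$, $Y\le2kn$, $L-1\le t$ and
$L(2t-L)=t^2-(L-t)^2\ge t^2-1$. Hence
\begin{equation}\label{eq:master}
(2+4w)k\ \ge\ 2(1+w)(t^2-1)-(4+2w)t+\frac1n\sum_vF(x_v,y_v).
\end{equation}
It remains to choose $w$ and $q$.

\begin{lem}\label{lem:F}
Let $w=(1+\sqrt6)/2$ and $q=1+1/w$. Then $w\ge q$, and $F(x,y)\ge0$ for all
$x,y\ge-L$.
\end{lem}

\begin{proof}
From $4w^2-4w-5=0$ we get $w-q=1/(4w)>0$. Put $s=x+y$. If $s\le0$, the
expression minimized in \eqref{eq:g} is increasing in $j\ge0$, so
\begin{equation}\label{eq:gneg}
g(z,s)=z^2/w+z\min(-s,2z)\qquad(s\le0).
\end{equation}
If $s\ge0$, that expression is $j^2/w-sj$. For $j=z+i$ with $i\ge0$, it is at
least $(z^2/w-sz)+(i^2/w-si)$, so
\begin{equation}\label{eq:gpos}
g(z,s)\ge z^2/w-sz-ws^2/4\qquad(s\ge0).
\end{equation}
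As $F$ is symmetric, there are three cases.

Suppose $x,y\ge0$. Then \eqref{eq:gpos} with $z=0$ gives
\[
F(x,y)\ge w(x^2+y^2)-\tfrac w2(x+y)^2\ge0 .
\]

Suppose $x,y\le0$. For $z\in\{x_-,y_-\}$ we have $-s\ge z$, so
$g(z,s)\ge qz^2$ by \eqref{eq:gneg}. Hence
$F(x,y)\ge(w-q)(x^2+y^2)\ge0$.

Suppose finally that $x>0$ and $y=-z<0$. Then $-s\le z$. Whatever the sign of
$s$, formulas \eqref{eq:gneg} and \eqref{eq:gpos} give
\[
g(0,s)\ge-\tfrac w4s_+^2,\qquad
g(z,s)\ge \frac{z^2}{w}-sz-\tfrac w4s_+^2=qz^2-xz-\tfrac w4s_+^2 .
\]
Therefore
\[
F(x,y)\ge wx^2-xz+(w-q)z^2-\tfrac w2s_+^2
=w\Big(x-\frac z{2w}\Big)^2-\tfrac w2s_+^2 .
\]
This is nonnegative, because $x-z/(2w)\ge x-z=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ and $q$ as in Lemma~\ref{lem:F}, and divide \eqref{eq:master} by
$2(1+w)$. We have
\[
\frac{1+2w}{1+w}=\frac{2(2+\sqrt6)}{3+\sqrt6}=\sqrt{\frac83}
\qquad\text{and}\qquad\frac{2+w}{1+w}\le\frac32 .
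\]
Thus $\sqrt{8/3}\,k\ge t^2-\frac32t-1=(t-2)(t+\frac12)$. It follows that
$t\le(8/3)^{1/4}\sqrt k+2$, and $m=(t+4)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $w=q=1$ and put $s=x+y$. Since $j\le L$ in \eqref{eq:g}, we have
$g(z,s)\ge-Ls_+$, and hence
\[
F(x,y)\ge x|x|+y|y|-2Ls_+ .
\]
The function $u\mapsto u|u|$ is odd and increasing, so $x|x|+y|y|\ge0$ if
$s\ge0$. If $s<0$, then $-L\le x<-y\le L$. The same function has slope at
most $2L$ on $[-L,L]$, so $x|x|+y|y|\ge-2L|s|$. In both cases
$F(x,y)\ge-2L|s|$.

Now $x_v+y_v=\deg_H(v)-2L$. By \eqref{eq:mprime} and $|m/n-L|\le4$,
\[
\sum_v|x_v+y_v|\le2(m-m')+\delta(G)\,n+2n\,|m/n-L|\le(\delta(G)+16)\,n .
\]
Since $L\le t+1$, inequality \eqref{eq:master} divided by $4$ gives
\[
\tfrac32k\ge t^2-1-\tfrac32t-(t+1)\big(\tfrac12\delta(G)+8\big)
\ge(t+1)\big(t-\tfrac12\delta(G)-11\big).
\]
Hence $t\le\sqrt{3k/2}+\frac12\delta(G)+11$.
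\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

The reflection $v\mapsto n+1-v$ sends the marked edges of $G$ to the marked
edges of its image, and it exchanges left and right degrees. It is therefore
enough to prove inequalities for $X^+$, $Y^+$ and $N^+$, and then to add
their mirror images. Throughout this section, $D_v=l_v+r_v$ is the degree of
$v$ in $H$.

\subsection{Preliminaries and proof of \eqref{eq:long}}

Since $H$ contains no marked edge,
\begin{equation}\label{eq:strict}
\text{every edge $(b,c)$ of $H$ has $c<T(b)$, and has $c<S(b)$ if it is
short.}
\end{equation}
We need two ways of counting the edges which cross a given edge.

\begin{prop}\label{prop:count}
For every edge $(b,d)$ of $G$,
\begin{align}
\sum_{b<c<d}P(b,c)&\le\crs(b,d),\label{eq:count1}\\
\sum_{b<c<d}\big(D_c-2U(b,c)\big)&\le\crs(b,d)+2(d-b-1).\label{eq:count2}
\end{align}
\end{prop}

\begin{proof}
The first sum counts the edges $(a,c)$ of $H$ with $a<b<c<d$, and all of
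these cross $(b,d)$.

Let $I=\{b+1,\ldots,d-1\}$. Then $\sum_{c\in I}U(b,c)$ is the number of edges
of $H$ with both ends in $I$. So the second sum counts the edges of $H$ with
exactly one end in $I$. At most $2|I|$ of them contain $b$ or $d$, and the
others cross $(b,d)$.
\end{proof}

Apply \eqref{eq:count1} to the edges $(b,T(b))$ and sum over $b$. The pairs
$(b,c)\notin H$ contribute $N^+$. By \eqref{eq:strict}, every edge $(b,c)$ of
$H$ also occurs in the sum. For a fixed $c$, the numbers $P(b,c)$ with
$(b,c)\in H$ are $0,1,\ldots,l_c-1$. Hence
\[
X^+\ge N^++\sum_c\binom{l_c}2,\qquad\text{and by reflection}\qquad
X^-\ge N^-+\sum_c\binom{r_c}2 .
\]
Since $\sum_c(l_c+r_c)=2m'$, adding these gives \eqref{eq:long}.

\subsection{A weighted count of slots}

A \emph{slot} is a pair of integers $(b,c)$ with $c\in[n]$ and
$1\le c-b\le L$. We allow $b\le0$, so that every vertex $c$ is the right end
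of exactly $L$ slots. The \emph{length} of the slot is $c-b$. Its
\emph{owner} is the vertex $b$ if $b\ge1$, and the vertex $b+n$ otherwise.
Every vertex owns exactly one slot of each length $1,\ldots,L$. We say that
the slot $(b,c)$ is
\begin{itemize}
\item \emph{full} if it is an edge of $H$;
\item \emph{inner} if it is not full, $b\ge1$ and $c<S(b)$;
\item \emph{outer} if $b\ge1$ and $S(b)\le c<T(b)$;
\item \emph{void} if $b\le0$, or if $b\ge1$ and $c\ge T(b)$.
\end{itemize}
We have $S(b)\le T(b)$, and by \eqref{eq:strict} a full slot has $c<S(b)$. So
every slot is of exactly one of these four kinds. Give it the weight
\[
W(b,c)=\begin{cases}
D_c-2U(b,c)&\text{if it is full,}\\
D_c-2U(b,c)+2qP(b,c)&\text{if it is inner,}\\
2qP(b,c)&\text{if it is outer,}\\
q\,\big(2(L-c+b)+1\big)&\text{if it is void.}
\end{cases}
\]
Let $W$ be the total weight of all the slots. We bound $W$ from above by
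grouping the slots by their owners, and from below by grouping them by their
right ends.

\begin{lem}\label{lem:upper}
We have
\[
W\le Y^++2(L-1)n+2qN^++q\sum_v(y_v)_-^2 .
\]
\end{lem}

\begin{proof}
The full and inner slots owned by $b$ are exactly the pairs $(b,c)$ with
$b<c<S(b)$. By \eqref{eq:count2}, their terms $D_c-2U(b,c)$ add up to at most
$\crs(b,S(b))+2(L-1)$. Summing over $b$ gives at most $Y^++2(L-1)n$.

Every inner or outer slot is a pair $(b,c)\notin H$ with $b<c<T(b)$. So the
terms $2qP(b,c)$ add up to at most $2qN^+$.

Finally, let $(b,c)$ be a void slot with length $d$ and owner $v$. We claim
that $r_v<d$. If $b\ge1$, then $v=b$ and $T(b)\le b+d$, so the claim follows
from \eqref{eq:strict}. If $b\le0$, then $r_v\le n-v=d-c<d$. Hence the void
slots owned by $v$ have total weight at most
\[
q\sum_{r_v<d\le L}\big(2(L-d)+1\big)=q\,(L-r_v)_+^2=q\,(y_v)_-^2 .\qedhere
\]
\end{proof}

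\begin{lem}\label{lem:lower}
Let $c\in[n]$, and put $x=x_c$ and $s=x_c+y_c$. The slots with right end $c$
have total weight at least
\[
L^2+Ls-qx_-^2+g(x_-,s).
\]
\end{lem}

\begin{proof}
Suppose that $u$ of these $L$ slots are full, and put $j=L-u$. Let
$p=l_c-u=x+j$. Since $p\ge0$ and $0\le u\le L$, we have $x_-\le j\le L$. Note
also that $D_c=2L+s$.

On the full slots, taken in order of increasing length, $U(b,c)$ has the
values $0,1,\ldots,u-1$. Their total weight is therefore
\begin{equation}\label{eq:full}
uD_c-u(u-1)\ge u(D_c-u)=L^2+Ls-js-j^2 .
\end{equation}

Now let $(b,c)$ be an inner or outer slot. Every edge counted by $U(b,c)$ is
a full slot, so $U(b,c)\le u$. As $(b,c)\notin H$, it follows that
\[
P(b,c)=l_c-U(b,c)\ge p\qquad\text{and}\qquad D_c-2U(b,c)\ge s+2j .
\]
Thus a slot of length $d$ which is not full has weight at least
\[
q\min\big(2(L-d)+1,\,2p\big)+\min(0,s+2j),
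\]
whether it is inner, outer or void. There are $j$ such slots, and their
numbers $2(L-d)+1$ are distinct positive odd integers. So their total weight
is at least
\begin{equation}\label{eq:notfull}
q\sum_{i=1}^j\min(2i-1,2p)+j\min(0,s+2j).
\end{equation}
If $x\ge0$, then $p\ge j$ and the sum over $i$ equals $j^2$. If $x<0$, then
$p<j$ and it equals $p^2+2p(j-p)=j^2-x^2$. In both cases it equals
$j^2-x_-^2$.

Add \eqref{eq:full} and \eqref{eq:notfull}, and use
$\min(0,s+2j)-s=\min(-s,2j)$. The total weight is at least
\[
L^2+Ls-qx_-^2+(q-1)j^2+j\min(-s,2j).
\]
Since $x_-\le j\le L$, the last two terms add up to at least $g(x_-,s)$.
\end{proof}

\subsection{Proof of \eqref{eq:short}}

We have $\sum_v\big(L^2+L(x_v+y_v)\big)=L(2m'-Ln)$. So
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\begin{multline*}
Y^++2qN^+\ge L(2m'-Ln)-2(L-1)n\\
+\sum_v\Big(g\big((x_v)_-,x_v+y_v\big)-q(x_v)_-^2-q(y_v)_-^2\Big).
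\end{multline*}
By reflection, the same inequality holds for $Y^-+2qN^-$ with $x_v$ and $y_v$
exchanged. The sum of the two is \eqref{eq:short}. This completes the proof
of Theorem~\ref{thm:two}.

\section{The folded power of a path}

For comparison we verify the lower bound in \eqref{eq:known}. We claim no
novelty for it; it is the counterpart of the bound $c_1\le1/4$
of~\cite{Kp}.

Let $a\ge1$ and $n>2a$. Take vertices $v_1,\ldots,v_n$, and join $v_i$ to
$v_j$ when $0<|i-j|\le2a$. Order the vertices by listing first those of odd
index in increasing order, and then those of even index in decreasing order.
Call the resulting graph $Z_{n,a}$. It has $2an-a(2a+1)$ edges.

\begin{prop}
The graph $Z_{n,a}$ is outer $k$-planar for $k=3a(a-1)$. In particular,
$\gamma\ge2/\sqrt3$.
\end{prop}

\begin{proof}
Consider first an edge $v_iv_{i+2h}$ with $1\le h\le a$. There are $h-1$
vertices between its ends in the chosen order. Each of them has degree at
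most $4a$, and is adjacent to both ends and to the other $h-2$. So the edge
is crossed at most $(h-1)(4a-h)\le3a(a-1)$ times.

Every other edge has the form $v_{2i-1}v_{2j}$, with \emph{offset}
$\sigma=j-i$ in $\{-a,\ldots,a-1\}$. At most $\binom a2$ edges of the first
kind pass over each of its two ends. An edge $v_{2i'-1}v_{2j'}$ of offset
$\sigma'$ crosses it if and only if $(i-i')(j-j')<0$, that is, if and only if
$i'-i$ lies strictly between $0$ and $\sigma-\sigma'$. The number of such
edges is at most
\[
\sum_{\sigma'\ne\sigma}\big(|\sigma-\sigma'|-1\big)\le(2a-1)(a-1).
\]
In total the edge is crossed at most $(3a-1)(a-1)$ times.

The last assertion follows by taking $a=\lfloor\sqrt{k/3}\rfloor$ and letting
$n\to\infty$.
\end{proof}

\section{Concluding remarks}

We now know that
\[
1.1547\ldots=\frac2{\sqrt3}\le\gamma\le\Big(\frac83\Big)^{1/4}=1.2778\ldots,
\]
and the value of $\gamma$ remains open. The equality $\gamma=2/\sqrt3$ would
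imply $c_1=1/4$, by deleting repeatedly an edge with the most crossings
(see~\cite[Section~9]{Kp}). It would thus determine the midrange crossing
constant of convex drawings, which is also mentioned as unknown in~\cite{LS}.

The graphs $Z_{n,a}$ show where our argument loses. Take $L=2a$ and $q=1$,
with $a$ large and $n$ much larger. For almost all vertices, $(l_v,r_v)$ is
close to $(a,3a)$ or to $(3a,a)$. Both $X$ and $Y$ are $(6+o(1))a^2n$. The
right-hand side of \eqref{eq:short} is also $(6+o(1))a^2n$, but
\eqref{eq:long} only gives $X\ge(5+o(1))a^2n$. The reason is that
\eqref{eq:count1} ignores the edges which cross $(b,T(b))$ by passing over
its right end.

This loss cannot be repaired by another choice of $L$ and $q$. Suppose that
$\{l_v,r_v\}=\{t-\varepsilon,t+\varepsilon\}$ for all $v$, with
$\varepsilon=t/\sqrt3$, and that $N=0$. To leading order, \eqref{eq:long}
then asks for $2k\ge t^2+\varepsilon^2$. Inequality \eqref{eq:short} asks for
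no more than $k\ge t^2-\varepsilon^2$, as one sees by taking
$j=(L-t+\varepsilon)_+$ in \eqref{eq:g} when $L\le t+\varepsilon$, and $j=z$
otherwise. Both conditions hold for $k=2t^2/3$. So the constant $\sqrt{3/2}$
of Theorem~\ref{thm:regular} is the limit of these two inequalities.

This leaves two problems. Does $\gamma\le\sqrt{3/2}$ hold, that is, can the
term $\delta(G)$ be removed from Theorem~\ref{thm:regular}? And can the edges
passing over the vertices $T(b)$ be counted well enough to reach $2/\sqrt3$,
at least for regular graphs?

\end{document}
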